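\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Bc}{\overline{\mathbb{B}}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}

\title[A Short Proof of Droplet Stability]{A Short Proof of Stability for Round Viscous Droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Guidotti, nearly round solutions of the quasi-stationary droplet model
exist for all time and become round at an exponential rate. A short proof is given,
valid in every dimension. It uses only classical estimates for the Laplacian and obtains
the solution together with its limit from a single contraction.
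\end{abstract}

\maketitle

\section{Introduction}
In Greenspan's model \cite{Gr78}, a small and very viscous drop on a flat surface is
represented by its wetted region $\Omega(t)\subset\R^n$ and its height $u$. They obey
\begin{equation}\label{model}\begin{cases}
 -\Delta u=\lambda(t)&\text{in }\Omega(t),\\
 u=0&\text{on }\partial\Omega(t),\\
 \int_{\Omega(t)}u\,dx=V_0,&\\
 V=F(|\nabla u|)&\text{on }\partial\Omega(t),
\end{cases}\end{equation}
where $V$ is the outward normal velocity, and the volume $V_0>0$ and the region
$\Omega(0)$ are given. The physical case is $n=2$, but any $n\ge2$ is allowed here. The
contact angle law is taken to satisfy
$$
 F\in C^4\bigl((0,\infty)\bigr),\qquad F'>0,\qquad F(1)=0 .
$$
The regularity of $F$ is left implicit in \cite{G15}, where the resulting evolution
equation is taken to be analytic. The class $C^4$ is the one used in \cite{GW18}.

The purpose of this note is to give a simpler proof of the main theorem of Guidotti
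\cite{G15}. That theorem states, for $n=2$, that round equilibria are stable in the
little H\"older class $h^{2+\alpha}$, and that each nearby solution is global and
converges exponentially to a translate of the equilibrium. It is recovered in full in
Theorem \ref{main} and Proposition \ref{coord}.

The proof in \cite{G15} builds on the local well-posedness theory of Escher and Guidotti
\cite{EG15}. It computes the linearization with the help of Hadamard's formula for the
Green's function, rewrites the flow in nonlinear coordinates which separate position from
shape, and then applies the principle of linearized stability for fully nonlinear
equations \cite[Theorem 9.1.2]{Lu95}. The last two steps can be replaced by the
generalized principle of Pr\"uss, Simonett, and Zacher \cite{PSZ09}; see
\cite{Cui16,MW26} for related abstract results and \cite{GW18} for sliding drops.
Convergence results of another kind hold for viscosity solutions under a geometric
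condition on the initial shape \cite{FK14}, and for solutions which are assumed to remain
regular \cite{Fe18}.

None of these results is used below, nor is any theory of analytic semigroups or maximal
regularity. Sections 2 and 3 set up the equation and list its equilibria. In Section 4
the linearization is read off from polynomial solutions of the elliptic problem. The
linearized flow turns out to be a transport equation in the ball, which is integrated
along rays. In Section 5 the center of the \emph{limiting} ball is treated as an unknown
constant. Global existence, stability, and convergence then follow at once from Banach's
fixed point theorem, and no moving center has to be tracked. The sources of these ideas
are given in Remarks \ref{linrems} and \ref{last}.

\section{Setup}
Let $\B$ be the open unit ball of $\R^n$, let $\Sp=\partial\B$, and put
$r_e=\bigl((n+2)V_0/|\B|\bigr)^{1/(n+1)}$. Given any point $x_e$, replace $x$, $u$, $t$,
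$F$ by $(x-x_e)/r_e$, $u/r_e$, $F'(1)t/r_e$, $F/F'(1)$. This preserves the form of
\eqref{model}, turns $\B(x_e,r_e)$ into $\B$, and achieves
\begin{equation}\label{norm}
 V_0=\frac{|\B|}{n+2},\qquad F'(1)=1,
\end{equation}
which is assumed from now on.

Fix $\alpha\in(0,1)$. The norm of $C^{k+\alpha}(\Sp)$ is written $\|\cdot\|_{k+\alpha}$,
and $h^{k+\alpha}$ is the closure of $C^\infty(\Sp)$ in this norm. Polynomials are dense
in $h^{k+\alpha}$. So are harmonic polynomials, since every polynomial agrees on $\Sp$
with a harmonic one \cite[Chapter 5]{ABR01}. The following classical facts are needed
\cite[Theorems 2.10, 6.6, 6.14, 6.19, 8.33, 8.34]{GT01}.
\begin{itemize}
\item[(E1)] Harmonic extension is bounded from $C^{k+\alpha}(\Sp)$ to $C^{k+\alpha}(\Bc)$
for $k=1,2$.
\item[(E2)] On a bounded domain $O$ of class $C^{2+\alpha}$, the Laplacian is an
isomorphism from the space $C^{2+\alpha}_0(\overline O)$ of functions vanishing on
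$\partial O$ onto $C^\alpha(\overline O)$. If the domain and the right-hand side are
smooth up to the boundary, so is the solution.
\item[(E3)] If $H$ is harmonic in $\B(y,s)$, then $|D^jH(y)|\le Cs^{-j}\sup|H|$ for
$j=1,2$.
\end{itemize}
\emph{Functions on $\Sp$ are identified with their harmonic extensions.} Thus $h(0)$,
$\nabla h$, and $D^2h$ refer to the extension of $h$, whereas $\nabla_\Sp h$ is the
tangential gradient.

For $\rho\in C^{2+\alpha}(\Sp)$ with $\rho>-1$, let
$$
 \Omega_\rho=\bigl\{rx\,\big|\,x\in\Sp,\ 0\le r<1+\rho(x)\bigr\},\qquad
 \theta_\rho(x)=\bigl(1+\rho(x)\bigr)x\quad(x\in\Bc),
$$
and let $u_\rho$ solve the first three equations of \eqref{model} in $\Omega_\rho$. The
vector $x-\nabla_\Sp\rho/(1+\rho)$ is an outward normal to $\partial\Omega_\rho$ at
$\theta_\rho(x)$. Hence $\Omega(t)=\Omega_{\rho(t)}$ solves \eqref{model}, starting from
$\Omega_{\rho_0}$, exactly when
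\begin{equation}\label{evol}
 \dot\rho=G(\rho):=\Bigl(1+\frac{|\nabla_\Sp\rho|^2}{(1+\rho)^2}\Bigr)^{1/2}
 F\bigl(|\nabla u_\rho|\circ\theta_\rho\bigr)\ \text{ on }\Sp,\qquad
 \rho|_{t=0}=\rho_0 .
\end{equation}
Solutions on an interval $J$, of this equation and of its linearization, are always meant
to lie in $C^1(J,h^{1+\alpha})\cap C(J,h^{2+\alpha})$.

\begin{lem}\label{smooth}
Near $0\in h^{2+\alpha}$, the map $\rho\mapsto u_\rho\circ\theta_\rho\in
C^{2+\alpha}(\Bc)$ is smooth, and $G$ is of class $C^2$ with values in $h^{1+\alpha}$.
\end{lem}
\begin{proof}
By (E1), $\theta_\rho$ is close to the identity in $C^{2+\alpha}(\Bc)$. It preserves
rays, so it is a diffeomorphism from $\Bc$ onto $\overline{\Omega_\rho}$. It pulls
$\nabla$ and $\Delta$ back to $\nabla_\rho=(D\theta_\rho)^{-\mathsf T}\nabla$ and
$\Delta_\rho=\nabla_\rho\cdot\nabla_\rho$. As $C^{1+\alpha}(\Bc)$ is a Banach algebra,
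the operator $\Delta_\rho:C^{2+\alpha}_0(\Bc)\to C^\alpha(\Bc)$ depends smoothly on
$\rho$, and it is invertible at $\rho=0$ by (E2). Therefore
$$
 U_\rho=-\Delta_\rho^{-1}1\qquad\text{and}\qquad
 u_\rho\circ\theta_\rho=\frac{V_0\,U_\rho}{\int_\B U_\rho\det D\theta_\rho\,dx}
$$
are smooth in $\rho$. At $\rho=0$ the latter equals $\frac12(1-|x|^2)$, whose gradient
has length one on $\Sp$. So $|\nabla_\rho(u_\rho\circ\theta_\rho)|\in C^{1+\alpha}(\Sp)$
is smooth in $\rho$, as is the square root in \eqref{evol}. Composition with the $C^2$
function $F''$ is continuous on positive functions in $C^{1+\alpha}(\Sp)$. By Taylor's
formula, composition with $F$ is then of class $C^2$, and hence so is $G$. Finally, if
$\rho$ is smooth, then $G(\rho)\in C^4(\Sp)\subset h^{1+\alpha}$ by (E2). By density,
$G$ takes its values in $h^{1+\alpha}$.
\end{proof}

\section{Equilibria}
The steady states are identified as in \cite{G15}.
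\begin{thm}
Among bounded connected domains of class $C^{2+\alpha}$, the equilibria of \eqref{model}
are the balls of radius $1$, that is, of radius $r_e$ in the original units.
\end{thm}
\begin{proof}
A domain is stationary exactly when $\partial_\nu u=-1$ on its boundary. By Serrin's
theorem \cite{Se71}, a bounded $C^2$ domain is a ball if it carries a solution of
$-\Delta u=\text{const}>0$ which is $C^2$ up to the boundary, vanishes there, and has
constant normal derivative. On $\B(0,R)$ one has $u=\frac12R^{-n-2}(R^2-|x|^2)$ and
$\partial_\nu u=-R^{-n-1}$, which singles out $R=1$.
\end{proof}
Only the elementary half of this theorem is used in the sequel. For $|v|<1$, the ball
$\B(v,1)$ equals $\Omega_{\sigma_v}$, where
$$
 \sigma_v(x)=v\cdot x+\sqrt{1-|v|^2+(v\cdot x)^2}-1,\qquad x\in\Sp .
$$
Thus $G(\sigma_v)=0$. The map $v\mapsto\sigma_v-v\cdot x\in h^{2+\alpha}$ is smooth, and
it vanishes at $v=0$ together with its derivative.

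\section{Linearization}
Rather than choosing a domain and solving for the height, one can choose the height and
let it determine the domain.

\begin{thm}\label{lin}
It holds that $DG(0)=-A$, where
\begin{equation}\label{A}
 Ah=x\cdot\nabla h-h+(n+2)h(0).
\end{equation}
\end{thm}
\begin{proof}
Both operators are bounded from $h^{2+\alpha}$ to $C^{1+\alpha}(\Sp)$, so it suffices to
consider a harmonic polynomial $h$. The function
$$
 \phi_\epsilon(y)=\tfrac12(1-|y|^2)+\epsilon h(y)
$$
satisfies $-\Delta\phi_\epsilon=n$. By the implicit function theorem, for small
$\epsilon$ it vanishes on $\partial\Omega_{\rho^\epsilon}$, where
$\rho^\epsilon=\epsilon h+O(\epsilon^2)$ is smooth in $(\epsilon,x)$. Consequently
$u_{\rho^\epsilon}=V_0\,\phi_\epsilon/\int_{\Omega_{\rho^\epsilon}}\phi_\epsilon$. The
symmetric difference of $\Omega_{\rho^\epsilon}$ and $\B$ has measure $O(\epsilon)$, and
$\phi_\epsilon=O(\epsilon)$ there. The mean value property and \eqref{norm} thus give
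$$
 \int_{\Omega_{\rho^\epsilon}}\phi_\epsilon\,dy=\int_\B\phi_\epsilon\,dy+O(\epsilon^2)
 =V_0\bigl(1+\epsilon(n+2)h(0)\bigr)+O(\epsilon^2).
$$
At the boundary point $y=(1+\rho^\epsilon(x))x$ one has
$$
 |\nabla\phi_\epsilon(y)|=|y-\epsilon\nabla h(y)|
 =1+\epsilon\bigl(h(x)-x\cdot\nabla h(x)\bigr)+O(\epsilon^2).
$$
Hence $|\nabla u_{\rho^\epsilon}(y)|=1-\epsilon Ah(x)+O(\epsilon^2)$, and so
$G(\rho^\epsilon)=-\epsilon Ah+O(\epsilon^2)$ pointwise. The chain rule yields the claim.
\end{proof}

Fix $\omega\in(0,1)$. For $k=1,2$, let $E_k$ be the Banach space of continuous functions
$w:[0,\infty)\to h^{k+\alpha}$ for which
$$
 \|w\|_{E_k}=\sup_{t\ge0}e^{\omega t}\|w(t)\|_{k+\alpha}<\infty .
$$

\begin{thm}\label{linear}
Let $g\in h^{2+\alpha}$ and consider the problem
\begin{equation}\label{lp}
 \dot z+Az=f,\qquad z|_{t=0}=g .
\end{equation}
{\bf (a)} If $f\in C([0,T],h^{1+\alpha})$, there is a unique solution on $[0,T]$. With
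$C_0$ independent of $T$, it satisfies
$$
 \|z(t)\|_{2+\alpha}\le C_0m,\qquad
 m:=\|g\|_{2+\alpha}+\sup_{\tau}e^{\omega\tau}\|f(\tau)\|_{1+\alpha}.
$$
{\bf (b)} If $f\in E_1$, the solution on $[0,\infty)$ has the form $z(t)=v\cdot x+w(t)$,
where $(v,w)=K(g,f)$ for a bounded linear operator
$K:h^{2+\alpha}\times E_1\to\R^n\times E_2$.
\end{thm}
\begin{proof}
Let $z$ be a solution. The right-hand side of \eqref{A} is harmonic, so the equation
$\dot z+x\cdot\nabla z-z+(n+2)z(t,0)=f$ holds throughout $\B$, where it may be
differentiated in $x$. This gives
\begin{gather}
 \dot z(t,0)+(n+1)z(t,0)=f(t,0),\qquad \nabla\dot z(t,0)=\nabla f(t,0),\label{low}\\
 (\partial_t+x\cdot\nabla+1)D^2z=D^2f.\notag
\end{gather}
Integrating the last equation along $r\mapsto(t+\log r,rx)$ yields
\begin{equation}\label{rays}
 D^2z(t,x)=e^{-t}(D^2g)(e^{-t}x)+\int_{e^{-t}}^1(D^2f)(t+\log r,rx)\,dr .
\end{equation}
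By (E1), the first term has $C^\alpha(\Bc)$-norm at most $Cme^{-\omega t}$.

To estimate the integral, let $h\in h^{1+\alpha}$ and $|y|\le r<1$. By (E1), the harmonic
function $\nabla h-\nabla h(y)$ is bounded by $C\|h\|_{1+\alpha}(1-r)^\alpha$ on
$\B(y,1-r)$. So (E3) gives
$$
 |D^2h(y)|\le C\|h\|_{1+\alpha}(1-r)^{\alpha-1},\qquad
 |D^3h(y)|\le C\|h\|_{1+\alpha}(1-r)^{\alpha-2}.
$$
Apply this to $h=f(t+\log r)$, for which $\|h\|_{1+\alpha}\le me^{-\omega t}r^{-\omega}$.
Since $r^{-\omega}(1-r)^{\alpha-1}$ is integrable on $(0,1)$, the integral in
\eqref{rays} is bounded by $Cme^{-\omega t}$. Its values at two points a distance
$d\le2$ apart differ by at most
$$
 Cme^{-\omega t}\int_0^1r^{-\omega}\min\bigl\{(1-r)^{\alpha-1},\,d(1-r)^{\alpha-2}\bigr\}
 \,dr\le Cme^{-\omega t}d^\alpha .
$$
Indeed, the range $r<\frac12$ contributes $O(d)$ to the integral, and the remaining range
contributes at most
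$2\int_0^ds^{\alpha-1}ds+2d\int_d^\infty s^{\alpha-2}ds=O(d^\alpha)$. Together with
\eqref{low}, this proves
\begin{equation}\label{decay}
 |z(t,0)|+|\nabla\dot z(t,0)|+\|D^2z(t)\|_{C^\alpha(\Bc)}\le Cme^{-\omega t}.
\end{equation}

Now $\|h\|_{2+\alpha}\le C\bigl(|h(0)|+|\nabla h(0)|+\|D^2h\|_{C^\alpha(\Bc)}\bigr)$ for
all $h\in h^{2+\alpha}$. Hence \eqref{decay} implies the estimate in (a), and with it
uniqueness. If $g$ and all $f(t)$ are harmonic polynomials of bounded degree, then
\eqref{lp} is a linear ordinary differential equation in a finite-dimensional space and
has a solution. Such data are dense in $h^{2+\alpha}\times C([0,T],h^{1+\alpha})$, by
piecewise affine interpolation in $t$. For an approximating sequence of data, the
solutions converge in $C([0,T],h^{2+\alpha})$ by the estimate, and in
$C^1([0,T],h^{1+\alpha})$ by the equation. This proves (a).

In case (b), estimate \eqref{decay} holds for all $t\ge0$. Therefore
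$v=\lim_{t\to\infty}\nabla z(t,0)$ exists, with $|v|\le Cm$ and
$|\nabla z(t,0)-v|\le Cme^{-\omega t}$. The function $w=z-v\cdot x$ has the same Hessian
and the same value at the origin as $z$, so $\|w\|_{E_2}\le Cm$.
\end{proof}

\begin{rems}\label{linrems}
{\bf (a)} The splitting of the height into a paraboloid and a harmonic function is also
used in \cite{G15}, there on a prescribed domain. By \eqref{A}, the operator $A$ acts as
$k-1$ on spherical harmonics of degree $k\ge1$ and as $n+1$ on constants. The latter
agrees with the equation $\dot R=F(R^{-n-1})$ for balls. The eigenvalues displayed in the
arXiv version of \cite{G15} differ from these by positive factors, which is immaterial
for stability.

{\bf (b)} That the Dirichlet-to-Neumann flow of a ball dilates harmonic extensions is an
observation of Lax \cite[Chapter 36]{La02}. The gain of one derivative in Theorem
\ref{linear} is an instance of the maximal regularity of Da Prato and Grisvard
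\cite{DG79}. It is obtained here by the classical Hardy--Littlewood device of trading
H\"older continuity for the growth of derivatives at the boundary.
\end{rems}

\section{Stability Analysis}
The solution of \eqref{evol} is sought in the form
$$
 \rho(t)=\sigma_v+w(t),\qquad (v,w)\in\R^n\times E_2,
$$
with $v$ independent of time. Since $G(\sigma_v)=0$, for small $v\in\R^n$ and
$h\in h^{2+\alpha}$ one has
$$
 G(\sigma_v+h)=-Ah+M(v,h)h,\qquad M(v,h):=A+\int_0^1DG(\sigma_v+sh)\,ds .
$$
By Lemma \ref{smooth}, $M$ is Lipschitz continuous near $(0,0)$ with values in
$\mathcal L(h^{2+\alpha},h^{1+\alpha})$. By Theorem \ref{lin}, $M(0,0)=0$. Because
$A(v\cdot x)=0$, problem \eqref{evol} says precisely that $z=v\cdot x+w$ solves
\eqref{lp} with $g=\rho_0+v\cdot x-\sigma_v$ and $f=M(v,w)w$. It is therefore enough to
solve
\begin{equation}\label{fix}
 (v,w)=K(\rho_0,0)+KQ(v,w),\qquad Q(v,w):=\bigl(v\cdot x-\sigma_v,\ M(v,w)w\bigr).
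\end{equation}

\begin{thm}\label{main}
Let $\alpha,\omega\in(0,1)$. There are $\delta,C>0$ such that, for every
$\rho_0\in h^{2+\alpha}$ with $\|\rho_0\|_{2+\alpha}\le\delta$, problem \eqref{evol} has
a global solution
$$
 \rho\in C^1\bigl([0,\infty),h^{1+\alpha}\bigr)\cap C\bigl([0,\infty),h^{2+\alpha}\bigr),
$$
which is the only solution on any interval $[0,T]$. There is $v=v(\rho_0)\in\R^n$ with
\begin{equation}\label{est}
 |v|+e^{\omega t}\|\rho(t)-\sigma_v\|_{2+\alpha}\le C\|\rho_0\|_{2+\alpha},\qquad t\ge0,
\end{equation}
and $u_{\rho(t)}\circ\theta_{\rho(t)}\to u_{\sigma_v}\circ\theta_{\sigma_v}$ in
$C^{2+\alpha}(\Bc)$ at the same rate.

In the original units, every equilibrium $\B(x_e,r_e)$ is thus stable, and each solution
starting near it converges to an equilibrium $\B(x_e+r_ev,r_e)$ with exponential rate
$\omega F'(1)/r_e$.
\end{thm}
\begin{proof}
Give $\R^n\times E_2$ the norm $|v|+\|w\|_{E_2}$, and let $(v,w)$ and
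$(\tilde v,\tilde w)$ lie in its closed ball of small radius $\epsilon$ about zero. At
each time,
\begin{multline*}
 \|M(v,w)w-M(\tilde v,\tilde w)\tilde w\|_{1+\alpha}\\
 \le C\epsilon\|w-\tilde w\|_{2+\alpha}
 +C\bigl(|v-\tilde v|+\|w-\tilde w\|_{2+\alpha}\bigr)\|\tilde w\|_{2+\alpha},
\end{multline*}
and $\|\tilde w(t)\|_{2+\alpha}\le\epsilon e^{-\omega t}$. Moreover, the derivative of
$v\mapsto v\cdot x-\sigma_v$ is $O(\epsilon)$. Hence $Q$ maps the ball into
$h^{2+\alpha}\times E_1$ with Lipschitz constant $O(\epsilon)$, and $Q(0,0)=0$. Fix
$\epsilon$ so that $KQ$ has Lipschitz constant at most $\frac12$, and take
$\delta\le\epsilon/(2\|K\|)$. The right-hand side of \eqref{fix} is then a contraction of
the ball into itself, and its fixed point satisfies
$$
 |v|+\|w\|_{E_2}\le2\|K\|\,\|\rho_0\|_{2+\alpha}.
$$
Thus $\rho=\sigma_v+w$ is a global solution obeying \eqref{est}, with the regularity
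provided by Theorem \ref{linear}. In particular,
$\|\rho(t)\|_{2+\alpha}\le C\|\rho_0\|_{2+\alpha}$ for all $t$, which is stability. The
heights converge by Lemma \ref{smooth}.

For uniqueness, note that $N=G+A$ has $DN(0)=0$. It therefore has Lipschitz constant at
most $1/(2eC_0)$ on some open ball about $0\in h^{2+\alpha}$. Decrease $\delta$ so that
$\rho$ stays in this ball. If another solution $\tilde\rho$ agrees with $\rho$ at time
$t_0$, it also lies in the ball on some interval $[t_0,t_0+\tau]$ with $0<\tau\le1$.
There $z=\tilde\rho-\rho$ solves $\dot z+Az=N(\tilde\rho)-N(\rho)$, and Theorem
\ref{linear}(a) gives $\sup\|z\|_{2+\alpha}\le\frac12\sup\|z\|_{2+\alpha}$. So $z=0$ on
this interval, and the two solutions never separate.
\end{proof}

This completes the proof of stability. In \cite{G15} the convergence is also expressed
through a center $a$ and a shape function $\bar\rho$ orthogonal to the linear functions.
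The next proposition serves only to translate \eqref{est} into that language. It shows
that $(a,\bar\rho)\to(v,0)$ exponentially along the solution.

\begin{prop}\label{coord}
For each small $\rho\in h^{2+\alpha}$ there is a unique small $a\in\R^n$ such that
$\Omega_\rho=a+\Omega_{\bar\rho}$ with $\int_\Sp\bar\rho\,x\,dS=0$. For all small $v$,
$$
 |a-v|+\|\bar\rho\|_{2+\alpha}\le C\|\rho-\sigma_v\|_{2+\alpha}.
$$
\end{prop}
\begin{proof}
For small $(a,\rho)$ define $Y=(1+\rho)x-a$ and $\psi=Y/|Y|$ on $\Sp$. Both depend
smoothly on $(a,\rho)$ in $C^{2+\alpha}$. Being close to the identity, $\psi$ is a
diffeomorphism of $\Sp$ whose inverse is uniformly bounded in $C^{2+\alpha}$. Then
$\Omega_\rho=a+\Omega_{\bar\rho}$ for $\bar\rho=(|Y|-1)\circ\psi^{-1}$. Since $|Y|=1$
when $\rho=\sigma_a$, it follows that
$\|\bar\rho\|_{2+\alpha}\le C\|\rho-\sigma_a\|_{2+\alpha}$. With $J_\psi$ the Jacobian of
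$\psi$, the moment
$$
 \mu(a,\rho)=\int_\Sp\bar\rho\,x\,dS=\int_\Sp(|Y|-1)\,\psi\,J_\psi\,dS
$$
is smooth in $(a,\rho)$, and $\mu(a,0)=\int_\Sp\sigma_{-a}\,x\,dS=-|\B|\,a$. By the
implicit function theorem, $\mu=0$ has a unique small solution $a=a(\rho)$, which is
smooth in $\rho$. As $\mu(v,\sigma_v)=0$, one has $a(\sigma_v)=v$. Thus $|a-v|$, and with
it $\|\rho-\sigma_a\|_{2+\alpha}$, is at most $C\|\rho-\sigma_v\|_{2+\alpha}$.
\end{proof}

\begin{rem}\label{last}
Treating the asymptotic shift as an unknown in an exponentially weighted space is a
variant of the Lyapunov--Perron method, used by Sattinger \cite{Sa76} for traveling
waves. The arguments of \cite{G15} and \cite{PSZ09} instead start from a local solution
and follow its position along the manifold of equilibria. This requires a change of
variables, a coupled system for position and shape, and a separate argument that the
solution is global. Here these steps are replaced by the identity $G(\sigma_v)=0$, which
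gives the nonlinear term $M(v,w)w$ its decaying factor.
\end{rem}

\end{document}
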